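\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GS}{\mathcal{S}}
\newcommand{\ev}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[The structural theorem for convolutors]{A direct proof of the structural theorem for convolutors of Banach spaces of ultradistributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short constructive proof of Neyt's first structural theorem for the convolutors of a translation-modulation invariant Banach space of ultradistributions. The coefficients come from the Poisson summation formula and the binomial theorem. The argument also shows that the theorem holds without its extra growth condition on the modulations.
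\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Schwartz \cite{Schwartz} says that a distribution has all its regularizations in $L^{p}$ precisely when it is a finite sum of derivatives of $L^{p}$-functions. For ultradistributions the finite sum becomes a series. Results of this kind are usually derived from a parametrix for an ultradifferential operator \cite{DPPV-Conv, Komatsu1, PPV}, which requires strong conditions on the defining weight sequence. Assuming only $(M.1)$ and $(M.2)'$, Debrouwere, Neyt, and Vindas \cite{DNV-Vanish} found the structure of the ultradistributions that vanish at infinity. Neyt \cite[Theorem 1.1]{Neyt} then treated every translation-modulation invariant Banach space $E$ (TMIB) whose modulation weight $\nu_{E}$ satisfies
	\begin{equation}
		\label{eq:Growth}
		\forall q_{0} > 0 ~ \exists q_{1} > 0 ~ (\forall q_{1} > 0 ~ \exists q_{0} > 0) : \quad \sup_{\xi \in \R^{d}} \nu_{E}(\xi) e^{\omega_{M}(q_{0} |\xi|) - \omega_{M}(q_{1} |\xi|)} < \infty .
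	\end{equation}
The duals of such spaces (DTMIB) are handled by a separate argument in \cite[Theorem 7.4]{Neyt}.

The purpose of this article is to give an elementary proof of Neyt's theorem. It covers both classes of spaces at once and does not need \eqref{eq:Growth}. The notation is explained in Section \ref{sec:Prelim}. Parentheses indicate the Roumieu version of a Beurling statement.

	\begin{theorem}
		\label{t:Main}
		Suppose that the weight sequences $M$ and $A$ satisfy $(M.1)$ and $(M.2)'$ and that $E$ is a TMIB or a DTMIB of class $[M]-[A]$. The following conditions on $f \in \GS^{\prime [M]}_{[A]}(\R^{d})$ are equivalent:
			\begin{itemize}
				\item[$(i)$] $f * \varphi \in E$ for all $\varphi \in \GS^{[M]}_{[A]}(\R^{d})$;
				\item[$(ii)$] $f = \sum_{\alpha \in \N^{d}} f_{\alpha}^{(\alpha)}$, where the $f_{\alpha} \in E$ satisfy, for some $\ell > 0$ (for every $\ell > 0$),
					\begin{equation}
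						\label{eq:Bound}
						\sup_{\alpha \in \N^{d}} \ell^{|\alpha|} M_{\alpha} \norm{f_{\alpha}}_{E} < \infty .
					\end{equation}
			\end{itemize}
	\end{theorem}

For $(ii) \Rightarrow (i)$ it is enough that the series converges weakly in $\GS^{\prime [M]}_{[A]}$. The series that we construct for $(i) \Rightarrow (ii)$ converges strongly, and also in the convolutor space of $E$ (Remark \ref{r:Convergence}). This construction works for \emph{any} Banach space that is continuously included in $\GS^{\prime [M]}_{[A]}$, and it uses only the pure derivatives $\partial_{j}^{k}$ (Proposition \ref{p:Structure}).

The proof of $(i) \Rightarrow (ii)$ in \cite{Neyt}, like the one in \cite{DNV-Vanish}, is indirect. It develops the short-time Fourier transform (STFT) on several spaces, determines the locally convex structure and the dual of the convolutor space, and then verifies an abstract surjectivity criterion. We know of no other proof in this generality. Here we write the coefficients down instead. For a test function $\psi$ that equals $1$ at the origin and $0$ on the rest of $\Z^{d}$, Poisson summation gives $\delta = \sum_{n \in \Z^{d}} e^{2 \pi i n \cdot x} \psi$. The binomial theorem expresses the $n$th term as a finite sum $\sum_{\alpha} \psi_{n, \alpha}^{(\alpha)}$, of an order that we are free to choose. If the order is adapted to $n$, the $\psi_{n, \alpha}$ are so small that we can take
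	\[ f_{\alpha} = \sum_{n \in \Z^{d}} f * \psi_{n, \alpha} . \]
Apart from the Bochner integral of a continuous function, the only functional analytic tool is the closed graph theorem for Fr\'{e}chet spaces. No result from \cite{Neyt} is used. We do not recover the duality and topological results of that paper, which are of interest in their own right.

Several ingredients have earlier sources. The idea of making up for the absence of the moderate growth condition $(M.2)$ by choosing a window that is a convolution is taken from \cite[Proposition 4.2]{Neyt}. Our binomial identity is the transpose of the integration by parts that gives the decay of the STFT in \cite{DNV-Vanish, GZ, Neyt}, where one likewise optimizes over the order. Windows that vanish at the non-zero lattice points are a standard device, see \cite[Section 4]{DNV-Nuclear} and \cite[Section 3]{DV} for the ultradifferentiable case. Discrete frequency decompositions of convolutor spaces of distributions appear in \cite{DN}. Finally, the slowly increasing parameter that we use in the Roumieu case is a simple form of Komatsu's projective description \cite{Komatsu3}.

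Section \ref{sec:Prelim} contains the definitions and some routine estimates. We decompose $\delta$ in Section \ref{sec:Delta} and prove Theorem \ref{t:Main} in Section \ref{sec:Structure}.

\section{Preliminaries}
\label{sec:Prelim}

The facts in this section are standard. We include their proofs in order to make clear that $(M.1)$ and $(M.2)'$ suffice.

\subsection{Weight sequences}

By a \emph{weight sequence} we mean a positive sequence $M = (M_{p})_{p \in \N}$ with $M_{p}^{1/p} \to \infty$. We fix two weight sequences $M$ and $A$, both subject to Komatsu's conditions \cite{Komatsu1}
	\begin{description}
		\item[$(M.1)$] $M_{p}^{2} \leq M_{p - 1} M_{p + 1}$ for $p \geq 1$;
		\item[$(M.2)'$] $M_{p + 1} \leq C_{0} H^{p} M_{p}$ for $p \geq 0$.
	\end{description}
The same constants $C_{0}, H \geq 1$ will serve for $M$ and $A$, and we put $K = H^{d + 1}$. After dividing by a constant we may suppose that $M_{0} = A_{0} = 1$. Then $(M.1)$ implies
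	\begin{equation}
		\label{eq:Product}
		M_{p} M_{q} \leq M_{p + q} , \qquad p, q \in \N .
	\end{equation}
For $\alpha \in \N^{d}$ we abbreviate $M_{|\alpha|}$ to $M_{\alpha}$. The \emph{associated function} $\omega_{M}$ is given by
	\[ e^{\omega_{M}(t)} = \max_{p \in \N} \frac{t^{p}}{M_{p}} , \qquad t \geq 0 . \]
It is non-negative and non-decreasing. For $\ell > 0$ and $x \in \R^{d}$ we set $w_{\ell}(x) = e^{\omega_{A}(|x| / \ell)}$. Then
	\begin{equation}
		\label{eq:Weights}
		w_{2 \ell}(x + y) \leq w_{\ell}(x) w_{\ell}(y) \quad \text{and} \quad w_{\ell}(x) \leq C_{\ell} (1 + |x|)^{-d - 1} w_{\ell / K}(x) .
	\end{equation}
The first inequality holds because $|x + y| \leq 2 \max(|x|, |y|)$. The second follows by iterating $t e^{\omega_{A}(t)} \leq C_{0} e^{\omega_{A}(H t)}$, which is immediate from $(M.2)'$.

\subsection{The Gelfand-Shilov spaces and their duals}

For $\ell > 0$ we consider the norms
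	\[ \norm{\varphi}_{\ell} = \sup_{\alpha \in \N^{d}, \, x \in \R^{d}} \frac{|\varphi^{(\alpha)}(x)| w_{\ell}(x)}{\ell^{|\alpha|} M_{\alpha}} , \qquad \norm{g}_{1, \ell} = \int_{\R^{d}} |g(x)| w_{\ell}(x) dx . \]
Both are non-increasing in $\ell$. Let $X_{\ell}$ be the Banach space of smooth functions with $\norm{\varphi}_{\ell} < \infty$. The \emph{Gelfand-Shilov spaces} of Beurling and of Roumieu type are
	\[ \GS^{(M)}_{(A)} = \varprojlim_{\ell \to 0^{+}} X_{\ell} , \qquad \GS^{\{M\}}_{\{A\}} = \varinjlim_{\ell \to \infty} X_{\ell} . \]
From now on $\GS = \GS^{[M]}_{[A]}$ stands for either of them and $\GS'$ for its dual. We assume that $\GS \neq \{0\}$, since otherwise there is nothing to prove.

We say that a statement holds \emph{eventually} in $\ell$ if it holds for all sufficiently small $\ell > 0$ (for all sufficiently large $\ell$). Constants in such a statement may depend on $\ell$. For instance, $\varphi \in \GS$ means that $\norm{\varphi}_{\ell} < \infty$ eventually, each $f \in \GS'$ is eventually bounded with respect to $\norm{\cdot}_{\ell}$, and the condition in Theorem \ref{t:Main}$(ii)$ says that \eqref{eq:Bound} holds eventually.

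We write $T_{y} \varphi(x) = \varphi(x - y)$, $\check{\varphi}(x) = \varphi(-x)$, $e_{\xi}(x) = e^{2 \pi i \xi \cdot x}$, and $|\xi|_{\infty} = \max_{j} |\xi_{j}|$.

	\begin{lemma}
		\label{l:Estimates}
		Each of the following inequalities holds whenever its right-hand side is finite:
			\begin{itemize}
				\item[$(a)$] $\norm{T_{y} \varphi}_{2 \ell} \leq w_{\ell}(y) \norm{\varphi}_{\ell}$ and $\norm{\varphi * g}_{2 \ell} \leq \norm{\varphi}_{\ell} \norm{g}_{1, \ell}$;
				\item[$(b)$] $\norm{\partial_{j} \varphi}_{H \ell} \leq C_{0} \ell \norm{\varphi}_{\ell}$;
				\item[$(c)$] $\norm{\varphi^{(\alpha)}}_{1, \ell} \leq C_{\ell} \norm{\varphi}_{\ell / K} \, \ell^{|\alpha|} M_{\alpha}$;
				\item[$(d)$] $\norm{e_{\xi} \varphi}_{2 \ell} \leq e^{\omega_{M}(2 \pi |\xi|_{\infty} / \ell)} \norm{\varphi}_{\ell}$.
			\end{itemize}
	\end{lemma}

	\begin{proof}
		Parts $(a)$ and $(c)$ follow from the two inequalities in \eqref{eq:Weights}, and $(b)$ from $(M.2)'$. For $(d)$, put $t = 2 \pi |\xi|_{\infty}$. Since $t^{|\beta|} \leq e^{\omega_{M}(t / \ell)} \ell^{|\beta|} M_{\beta}$, the Leibniz rule and \eqref{eq:Product} give
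			\[ |(e_{\xi} \varphi)^{(\alpha)}| w_{\ell} \leq \norm{\varphi}_{\ell} \sum_{\beta \leq \alpha} \binom{\alpha}{\beta} t^{|\beta|} \ell^{|\alpha - \beta|} M_{\alpha - \beta} \leq e^{\omega_{M}(t / \ell)} \norm{\varphi}_{\ell} (2 \ell)^{|\alpha|} M_{\alpha} . \qedhere \]
	\end{proof}

Thus translation, modulation, differentiation, and convolution with a test function act continuously on $\GS$, and by transposition on $\GS'$. In particular, for $f \in \GS'$ and $\chi, \varphi \in \GS$,
	\[ \ev{f * \chi}{\varphi} = \ev{f}{\varphi * \check{\chi}} , \qquad (f * \chi)^{(\alpha)} = f^{(\alpha)} * \chi = f * \chi^{(\alpha)} . \]

	\begin{lemma}
		\label{l:Integral}
		Let $f \in \GS'$ and $\chi, \varphi \in \GS$. The map $y \mapsto T_{y} \varphi$ is continuous from $\R^{d}$ to $\GS$, and
			\[ \ev{f * \chi}{\varphi} = \int_{\R^{d}} \chi(y) \ev{T_{y} f}{\varphi} dy , \]
		where the integrand is continuous and $O((1 + |y|)^{-d - 1})$.
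	\end{lemma}

	\begin{proof}
		By the mean value theorem and Lemma \ref{l:Estimates}$(a)$,$(b)$, the map $y \mapsto T_{y} \varphi$ is locally Lipschitz into $X_{2 \ell}$, eventually in $\ell$. This proves the continuity. By \eqref{eq:Weights} we also have, eventually,
			\[ \norm{\chi(y) T_{-y} \varphi}_{2 \ell} \leq |\chi(y)| w_{\ell}(y) \norm{\varphi}_{\ell} = O((1 + |y|)^{-d - 1}) . \]
		Fix such an $\ell$ for which $f$ is bounded with respect to $\norm{\cdot}_{2 \ell}$. The Bochner integral $\int \chi(y) T_{-y} \varphi \, dy$ exists in the closure of $\GS \cap X_{2 \ell}$ in $X_{2 \ell}$, and evaluation at points shows that it equals $\varphi * \check{\chi}$. Now apply the continuous extension of $f$ to this closure.
	\end{proof}

\subsection{Translation-modulation invariant Banach spaces}

We recall the definition from \cite{DPPV-TMIB, Neyt}.

	\begin{definition}
		A \emph{TMIB of class $[M]-[A]$} is a Banach space $E$ with continuous dense inclusions $\GS \hookrightarrow E \hookrightarrow \GS'$, on which translations and modulations are bounded operators that satisfy, eventually in $\ell$,
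			\[ \norm{T_{y}}_{L(E)} \leq C w_{\ell}(y) , \qquad \nu_{E}(\xi) := \sup_{\norm{u}_{E} \leq 1} \norm{e_{-\xi} u}_{E} \leq C e^{\omega_{M}(|\xi| / \ell)} . \]
		The dual of a TMIB, regarded as a subspace of $\GS'$, is called a \emph{DTMIB}.
	\end{definition}

Besides the continuous inclusion in $\GS'$, we need just one property of these spaces, and only for the easy implication of Theorem \ref{t:Main}.

	\begin{lemma}
		\label{l:Module}
		If $E$ is a TMIB or a DTMIB, then $E * \GS \subseteq E$ and, eventually in $\ell$,
			\[ \norm{u * \varphi}_{E} \leq C \norm{u}_{E} \norm{\varphi}_{1, \ell} , \qquad u \in E, ~ \varphi \in \GS . \]
	\end{lemma}

	\begin{proof}
		Let $E$ be a TMIB. The map $y \mapsto T_{y} u \in E$ is continuous for $u \in \GS$ by Lemma \ref{l:Integral}. As $\GS$ is dense and $\norm{T_{y}}_{L(E)}$ is locally bounded, it is continuous for every $u \in E$. Hence the Bochner integral $\int \varphi(y) T_{y} u \, dy$ exists in $E$ and obeys the stated bound. By Lemma \ref{l:Integral} it equals $u * \varphi$. If $E = E_{0}'$ for a TMIB $E_{0}$, the first case gives
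			\[ |\ev{u * \varphi}{\theta}| = |\ev{u}{\theta * \check{\varphi}}| \leq C \norm{u}_{E} \norm{\varphi}_{1, \ell} \norm{\theta}_{E_{0}} , \qquad \theta \in \GS , \]
		and the claim follows from the density of $\GS$ in $E_{0}$.
	\end{proof}

\section{A decomposition of the Dirac delta}
\label{sec:Delta}

This section concerns test functions only. We first choose a window $\psi$ whose derivatives of order $\alpha + \beta$ are controlled by $M_{\alpha} M_{\beta}$ rather than by $M_{\alpha + \beta}$.

	\begin{lemma}
		\label{l:Window}
		There is $\psi \in \GS$ such that $\psi(0) = 1$, $\psi(m) = 0$ for $m \in \Z^{d} \setminus \{0\}$, and, eventually in $\ell$,
			\[ W_{\ell} := \sup_{\beta \in \N^{d}} \frac{\norm{\psi^{(\beta)}}_{\ell}}{\ell^{|\beta|} M_{\beta}} < \infty . \]
	\end{lemma}

	\begin{proof}
		Pick $\phi \in \GS$ with $\norm{\phi}_{L^{2}} = 1$, let $\phi^{*}(x) = \overline{\phi(-x)}$, and put
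			\[ \psi(x) = (\phi * \phi^{*})(x) \int_{[0, 1]^{d}} e_{\eta}(x) d\eta = \int_{[0, 1]^{d}} \big( (e_{\eta} \phi) * (e_{\eta} \phi^{*}) \big)(x) d\eta . \]
		The first expression gives the values on $\Z^{d}$. In the second we let $\partial^{\beta}$ act on the right-hand factor. By Lemma \ref{l:Estimates}$(a)$,$(c)$,
			\[ \norm{\psi^{(\beta)}}_{\ell} \leq \sup_{\eta} \norm{e_{\eta} \phi}_{\ell / 2} \norm{(e_{\eta} \phi^{*})^{(\beta)}}_{1, \ell / 2} \leq C \ell^{|\beta|} M_{\beta} \sup_{\eta} \norm{e_{\eta} \phi}_{\ell / 2} \norm{e_{\eta} \phi^{*}}_{\ell / (2K)} , \]
		where $\eta$ runs over $[0, 1]^{d}$. The last supremum is eventually finite by Lemma \ref{l:Estimates}$(d)$. The case $\beta = 0$ shows that $\psi \in \GS$.
	\end{proof}

We fix this $\psi$ and call a multi-index \emph{pure} if at most one of its entries is non-zero. The next lemma is the heart of the proof. It is important that the decomposition does not depend on $\ell$ and that the bound does not depend on $\lambda$.

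	\begin{lemma}
		\label{l:Decomposition}
		For every $n \in \Z^{d} \setminus \{0\}$ and $\lambda > 0$ there are $\psi_{\alpha} \in \GS$, all zero except for finitely many pure $\alpha$, such that $e_{n} \psi = \sum_{\alpha} \psi_{\alpha}^{(\alpha)}$ and
			\[ \sum_{\alpha} \ell^{|\alpha|} M_{\alpha} \norm{\psi_{\alpha}}_{\lambda} \leq W_{\ell} \left( \frac{C_{0} K \ell}{|n|_{\infty}} \right)^{d + 2} \qquad \text{whenever } 0 < 4 H^{d + 2} \ell \leq \lambda . \]
	\end{lemma}

	\begin{proof}
		Choose $j$ with $|n_{j}| = |n|_{\infty}$ and set $t = 2 \pi |n_{j}|$. Then choose $r \in \N$ such that
			\[ e^{\omega_{M}(2 t / \lambda)} = \frac{(2 t / \lambda)^{r}}{M_{r}} , \]
		and put $p = r + d + 2$. The operator $D = \partial_{j} - 2 \pi i n_{j}$ commutes with $\partial_{j}$ and satisfies $D(e_{n} \varphi) = e_{n} \partial_{j} \varphi$. Expanding $(2 \pi i n_{j})^{p} = (\partial_{j} - D)^{p}$, we obtain
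			\[ e_{n} \psi = \sum_{k = 0}^{p} \partial_{j}^{k} \chi_{k} , \qquad \chi_{k} = \binom{p}{k} \frac{(-1)^{p - k}}{(2 \pi i n_{j})^{p}} \, e_{n} \partial_{j}^{p - k} \psi . \]
		We take $\psi_{\alpha} = \chi_{k}$ if $\partial^{\alpha} = \partial_{j}^{k}$ with $0 \leq k \leq p$, and $\psi_{\alpha} = 0$ otherwise. Let $4 H^{d + 2} \ell \leq \lambda$. As $\ell \leq \lambda / 2$, Lemma \ref{l:Estimates}$(d)$ yields
			\[ \norm{e_{n} \partial_{j}^{p - k} \psi}_{\lambda} \leq e^{\omega_{M}(2 t / \lambda)} \norm{\partial_{j}^{p - k} \psi}_{\ell} \leq \frac{(2 t / \lambda)^{r}}{M_{r}} W_{\ell} \, \ell^{p - k} M_{p - k} . \]
		Therefore, by \eqref{eq:Product},
			\[ \sum_{k = 0}^{p} \ell^{k} M_{k} \norm{\chi_{k}}_{\lambda} \leq W_{\ell} \frac{(2 t / \lambda)^{r}}{M_{r}} \left( \frac{2 \ell}{t} \right)^{p} M_{p} = W_{\ell} \left( \frac{2 \ell}{t} \right)^{d + 2} \left( \frac{4 \ell}{\lambda} \right)^{r} \frac{M_{r + d + 2}}{M_{r}} . \]
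		Condition $(M.2)'$ gives $M_{r + d + 2} / M_{r} \leq (C_{0} K)^{d + 2} H^{(d + 2) r}$. Since $4 H^{d + 2} \ell / \lambda \leq 1$ and $2 / t \leq 1 / |n|_{\infty}$, the result follows.
	\end{proof}

\section{The structural theorem}
\label{sec:Structure}

We begin with the main implication, in a form that requires no invariance of $E$.

	\begin{proposition}
		\label{p:Structure}
		Let $E$ be a Banach space that is continuously included in $\GS'$, and let $f \in \GS'$ satisfy $f * \GS \subseteq E$. Then there are $f_{\alpha} \in E$, zero unless $\alpha$ is pure, such that $\sum_{\alpha} \ell^{|\alpha|} M_{\alpha} \norm{f_{\alpha}}_{E} < \infty$ eventually in $\ell$ and
			\[ \ev{f}{\varphi} = \sum_{\alpha \in \N^{d}} \ev{f_{\alpha}^{(\alpha)}}{\varphi} , \qquad \varphi \in \GS , \]
		the series being absolutely convergent.
	\end{proposition}

	\begin{proof}
		For some $\lambda > 0$ (for every $\lambda > 0$) there is $b_{\lambda} > 0$ such that
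			\begin{equation}
				\label{eq:Continuity}
				\norm{f * \chi}_{E} \leq b_{\lambda} \norm{\chi}_{\lambda} \quad \text{and} \quad |\ev{f * \chi}{\theta}| \leq b_{\lambda} \norm{\chi}_{\lambda} \norm{\theta}_{1, \lambda}
			\end{equation}
		for all $\chi, \theta \in \GS$ for which these norms are finite. Indeed, $\chi \mapsto f * \chi$ is continuous for the weak topology of $\GS'$, so it has closed graph as a map into $E$. The first inequality is thus the closed graph theorem on the Fr\'{e}chet space $\GS$ (on each Banach space $X_{\lambda}$). The second follows from $\ev{f * \chi}{\theta} = \ev{f}{\check{\chi} * \theta}$ and Lemma \ref{l:Estimates}$(a)$.

		We attach a number $\lambda_{n}$ to each $n \in \Z^{d} \setminus \{0\}$. In the Beurling case we fix one $\lambda$ as in \eqref{eq:Continuity} and set $\lambda_{n} = \lambda$. In the Roumieu case we let $\lambda_{n}$ be the largest integer $\lambda \in [1, |n|_{\infty}]$ with $b_{\lambda} \leq b_{1} |n|_{\infty}$, so that $\lambda_{n} \to \infty$ as $|n|_{\infty} \to \infty$. In both cases $b_{\lambda_{n}} = O(|n|_{\infty})$ and, eventually in $\ell$, we have $4 H^{d + 2} \ell \leq \lambda_{n}$ for all but finitely many $n$.

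		Let $e_{n} \psi = \sum_{\alpha} \psi_{n, \alpha}^{(\alpha)}$ be the decomposition from Lemma \ref{l:Decomposition} for $\lambda = \lambda_{n}$. For $n = 0$ we take $\psi_{0, 0} = \psi$ and $\psi_{0, \alpha} = 0$ if $\alpha \neq 0$. Put $f_{n, \alpha} = f * \psi_{n, \alpha} \in E$. Then
			\begin{equation}
				\label{eq:Piece}
				f * (e_{n} \psi) = \sum_{\alpha} f_{n, \alpha}^{(\alpha)} , \qquad n \in \Z^{d} .
			\end{equation}
		Let $\varphi \in \GS$. Eventually in $\ell$, we have $W_{\ell} < \infty$ and, by Lemma \ref{l:Estimates}$(c)$, $\norm{\varphi^{(\alpha)}}_{1, \lambda_{n}} \leq \norm{\varphi^{(\alpha)}}_{1, \ell} \leq C \ell^{|\alpha|} M_{\alpha}$ whenever $\ell \leq \lambda_{n}$. Hence \eqref{eq:Continuity} and Lemma \ref{l:Decomposition} show that, for all but finitely many $n$,
			\begin{equation}
				\label{eq:Summable}
				\begin{split}
					\sum_{\alpha} \left( \ell^{|\alpha|} M_{\alpha} \norm{f_{n, \alpha}}_{E} + |\ev{f_{n, \alpha}}{\varphi^{(\alpha)}}| \right)
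					&\leq (1 + C) b_{\lambda_{n}} \sum_{\alpha} \ell^{|\alpha|} M_{\alpha} \norm{\psi_{n, \alpha}}_{\lambda_{n}} \\
					&= O(|n|_{\infty}^{-d - 1}) .
				\end{split}
			\end{equation}
		The left-hand side is a finite sum for every $n$, so it is summable over $n \in \Z^{d}$. Consequently, the series $f_{\alpha} = \sum_{n} f_{n, \alpha}$ converge in $E$ and $\sum_{\alpha} \ell^{|\alpha|} M_{\alpha} \norm{f_{\alpha}}_{E} < \infty$. Moreover, the double series $\sum_{n, \alpha} \ev{f_{n, \alpha}^{(\alpha)}}{\varphi}$ converges absolutely. Summing it in both orders and using \eqref{eq:Piece} and Lemma \ref{l:Integral}, we find
			\[ \sum_{\alpha \in \N^{d}} \ev{f_{\alpha}^{(\alpha)}}{\varphi} = \sum_{n \in \Z^{d}} \ev{f * (e_{n} \psi)}{\varphi} = \sum_{n \in \Z^{d}} \int_{\R^{d}} e_{n}(y) h(y) dy , \qquad h(y) = \psi(y) \ev{T_{y} f}{\varphi} , \]
		where all three series converge absolutely.

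		By Lemma \ref{l:Integral}, $h$ is continuous and $O((1 + |y|)^{-d - 1})$. The integrals above are therefore the Fourier coefficients of the continuous periodic function $\sum_{m \in \Z^{d}} h(\cdot + m)$. As they are absolutely summable, their sum is the value of that function at $0$. By Lemma \ref{l:Window} this value is $\sum_{m} h(m) = h(0) = \ev{f}{\varphi}$.
	\end{proof}

	\begin{proof}[Proof of Theorem \ref{t:Main}]
		$(i) \Rightarrow (ii)$. This is a special case of Proposition \ref{p:Structure}.

		$(ii) \Rightarrow (i)$. Let $\varphi \in \GS$. We combine Lemma \ref{l:Module}, Lemma \ref{l:Estimates}$(c)$, and \eqref{eq:Bound} with $2 \ell$ in place of $\ell$. This gives, eventually in $\ell$,
			\begin{equation}
				\label{eq:Converse}
				\norm{f_{\alpha}^{(\alpha)} * \varphi}_{E} = \norm{f_{\alpha} * \varphi^{(\alpha)}}_{E} \leq C \norm{\varphi}_{\ell / K} \, \ell^{|\alpha|} M_{\alpha} \norm{f_{\alpha}}_{E} \leq C' 2^{-|\alpha|} \norm{\varphi}_{\ell / K} .
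			\end{equation}
		So $\sum_{\alpha} f_{\alpha}^{(\alpha)} * \varphi$ converges absolutely in $E$. Its sum is $f * \varphi$, because for all $\theta \in \GS$
			\[ \sum_{\alpha} \ev{f_{\alpha}^{(\alpha)} * \varphi}{\theta} = \sum_{\alpha} \ev{f_{\alpha}^{(\alpha)}}{\theta * \check{\varphi}} = \ev{f}{\theta * \check{\varphi}} = \ev{f * \varphi}{\theta} . \qedhere \]
	\end{proof}

We close with two remarks on the scope of the theorem.

	\begin{remark}
		\label{r:Convergence}
		A bounded subset of $\GS$ is eventually bounded in $X_{\ell}$; in the Roumieu case this is the regularity of the inductive limit \cite[Lemma 4.1]{DNV-Nuclear}. The termwise majorants in \eqref{eq:Summable} and \eqref{eq:Converse} depend on $\varphi$ only through $\norm{\varphi}_{\ell / K}$, and the exceptional $n$ in \eqref{eq:Summable} affect only finitely many $\alpha$. Hence our series $\sum_{\alpha} f_{\alpha}^{(\alpha)}$ converges unconditionally to $f$ in the strong topology of $\GS'$. If $E$ is a TMIB or a DTMIB, then also $\sum_{\alpha} f_{\alpha}^{(\alpha)} * \varphi$ converges to $f * \varphi$ in $E$, uniformly for $\varphi$ in bounded sets. This is convergence in the convolutor space $\mathcal{O}_{C}'(\GS, E)$ of \cite{Neyt}.
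	\end{remark}

	\begin{remark}
		Theorem \ref{t:Main} covers spaces that \eqref{eq:Growth} excludes. Let $M_{p} = A_{p} = e^{p^{2}}$. Then $\omega_{M}(t) = \frac{1}{4} \log^{2} t + O(1)$ for $t \geq 1$, so \eqref{eq:Growth} forces $\nu_{E}$ to grow at most polynomially. Consider the submultiplicative weight $v(\xi) = \exp(\log^{3/2}(e + |\xi|))$ and the Hilbert space $E = \{ u \in L^{2} : v \widehat{u} \in L^{2} \}$. Translations are isometries of $E$ and $v / e \leq \nu_{E} \leq v$, so \eqref{eq:Growth} fails. Nevertheless $E$ is a TMIB. Indeed, $\GS$ contains non-zero compactly supported functions, and $\GS \subseteq E$ continuously because Lemma \ref{l:Estimates}$(c)$ gives $|\widehat{\varphi}(\xi)| \leq C \norm{\varphi}_{\ell / K} e^{-\omega_{M}(2 \pi |\xi|_{\infty} / \ell)}$. The inclusion is dense: if $u$ is orthogonal to $\GS$, then translating the test functions gives $\widehat{u} \, \widehat{\varphi} = 0$ for all $\varphi \in \GS$, and modulating them gives $u = 0$.
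	\end{remark}

\end{document}
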